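\documentclass[prl,twocolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Monotonicity and sharp bounds for confinement-induced pairing in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the binding energy of two atoms with contact interactions in a sinusoidal optical lattice grows with the lattice depth, for every scattering length. On the 3D Feshbach resonance, quadrupling the depth at least doubles the binding energy. The harmonic prediction for confinement-induced molecules is a sharp upper bound at every depth, and we give a closed-form lower bound. At 83 recoil energies the two bounds place the resonant binding energy between $0.231\,\hbar\omega$ and $0.244\,\hbar\omega$. At fixed Fermi energy the confinement-induced resonance moves monotonically with depth and changes sides exactly once. For finite-range attractions, the monotonicity and the upper bound extend to clusters of any number of bosons or distinguishable atoms.
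\end{abstract}

\maketitle

Pairing in layered Fermi systems depends on how strongly the layers confine the particles. Ultracold atoms in a standing light wave allow this confinement and the scattering length $a$ to be varied independently. Fr\"ohlich {\it et al.} \cite{Frohlich2011} used such a lattice to realize a strongly interacting two-dimensional Fermi gas. Their radio-frequency (rf) spectra showed a resonance displaced to $a<0$ and a feature attributed to confinement-induced molecules. Later experiments followed the pairs from three to two dimensions \cite{Sommer2012} and resolved effective-range corrections \cite{Baur2012}. The spectra of Ref.~\cite{Frohlich2011} have since been interpreted in terms of Fermi polarons \cite{Schmidt2012,Koschorreck2012}. All of these analyses rest on the two-body binding energy $E_B$.

This energy is usually calculated for a harmonic well of frequency $\omega$ and oscillator length $l_0=\sqrt{\hbar/m\omega}$. It then equals $\epsilon\hbar\omega$, where $\epsilon>0$ solves \cite{Petrov2001,Bloch2008}
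\begin{equation}
\frac{l_0}{a}=F(\epsilon)=\int_0^\infty\!\frac{dt}{\sqrt{4\pi t^3}}\left[1-e^{-\epsilon t}\sqrt{\frac{2t}{1-e^{-2t}}}\right].
\label{harm}
\end{equation}
The function $F$ increases from $-\infty$ to $\infty$, and $\epsilon=0.244$ for $a=\infty$. The actual potential is $sE_{rec}\sin^2(2\pi z/\lambda)$, with $E_{rec}=h^2/2m\lambda^2$ and $\hbar\omega=2\sqrt{s}E_{rec}$. It permits tunneling and couples the relative motion to the center of mass, so that no formula like (\ref{harm}) is available.

Orso {\it et al.} \cite{Orso2005} solved the lattice problem numerically, and Wouters and Orso \cite{Wouters2006} treated it in the tight-binding approximation. For the parameters studied, $E_B$ grows with $s$ and lies below the harmonic value, and the molecular band narrows as $1/a$ increases. Ref.~\cite{Orso2005} also obtained the first-order anharmonic shift at $a=\infty$, which is $0.198\,E_{rec}$. To our knowledge, these trends have not been established for arbitrary depth and interaction strength.

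In this Letter, we prove them and find a stronger scaling law. For all real $1/a$, all $s'>s\ge0$ and all integers $n\ge1$, we show that
\begin{align}
E_B(s',a)&\ge E_B(s,a),\label{mono}\\
E_B(n^2s,a/\sqrt n)&\ge n\,E_B(s,a).\label{scale}
\end{align}
Inequality (\ref{mono}) is strict whenever its right side is positive. For all $s>0$ we obtain
\begin{equation}
\epsilon-1+\frac{2e_0}{\hbar\omega}+\frac{e^{-y}-1+y}{4\delta}\;\le\;\frac{E_B}{\hbar\omega}\;<\;\epsilon .
\label{bounds}
\end{equation}
Here $e_0(s)$ is the bottom of the single-atom band, $\delta=1/(2\sqrt s)$, $y=(1+\mu)\delta$ and $\mu=1-2\epsilon+F(\epsilon)/F'(\epsilon)$. Both bounds tend to $\epsilon$ as $s\to\infty$ at fixed $l_0/a$. These results hold in the continuum, with all Bloch bands included.

We set $\hbar=m=1$ and remove the free in-plane motion of the center of mass. With $\mathbf r=\mathbf r_1-\mathbf r_2$, $z=z_1-z_2$ and $Z=(z_1+z_2)/2$, two atoms in different spin states are described by
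\begin{equation}
H=-\nabla_{\mathbf r}^2-\tfrac14\partial_Z^2+v\sum_{j=1,2}(1-\cos kz_j)-g\,e^{-r^2/b^2}.
\label{ham}
\end{equation}
Here $k=4\pi/\lambda$ and $v=sE_{rec}/2$, so that $\omega^2=vk^2$ and $s=16v/k^2$. Let $\mathcal E(Q)$ be the bottom of the spectrum at total quasi-momentum $Q$. The binding energy is $E_B=2e_0-\mathcal E(0)\ge0$.

The Gaussian well in (\ref{ham}) regularizes the contact interaction. Let $g_c$ be the depth at which a well of range $b=1$ first binds, and take $g=(g_c+c_0b/a)/b^2$. For a suitable constant $c_0>0$, the operator $-\nabla^2-ge^{-r^2/b^2}$ converges in the norm-resolvent sense, as $b\to0$, to the contact Hamiltonian with scattering length $a$ \cite{Albeverio}. It stays bounded below, because the unit well binds with an energy of order $(g-g_c)^2$ near threshold. Its semigroup therefore converges in norm. This remains true after adding the commuting center-of-mass kinetic energy and, by the Dyson series, the bounded lattice potential. Hence $\mathcal E(Q)$ converges. Since $g$ increases with $1/a$, it suffices to prove non-strict inequalities at finite $b$.

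Our method is to treat the imaginary-time paths of the atoms as a ferromagnet. Let $X$ be a finite-dimensional centered Gaussian vector, with expectation $\mathbb E$. Let $\mathcal C$ be the set of functions $\int\cos(p\cdot X)\,d\nu(p)$, where $\nu$ is a finite positive measure. This set is closed under sums, products and exponentiation. It contains $e^{-q}$ for every nonnegative quadratic form $q$. For $J\in\mathcal C$ we write $\langle A\rangle_J=\mathbb E[Ae^J]/\mathbb E[e^J]$. Then
\begin{equation}
\langle AB\rangle_J\ge\langle A\rangle_J\langle B\rangle_J\qquad\text{for }A,B\in\mathcal C .
\label{ginibre}
\end{equation}
This is Ginibre's inequality \cite{Ginibre1970}. It was applied to Gaussian measures with cosine weights by J.~Fr\"ohlich and Park \cite{FrohlichPark1978}, and Miyao proved related inequalities for ground-state expectations of Schr\"odinger operators \cite{Miyao}.

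We recall the proof. Take an independent copy $X'$. The vectors $U=(X+X')/2$ and $W=(X-X')/2$ are independent and identically distributed, and
\begin{align*}
\cos p\cdot X'+\cos p\cdot X&=2\cos p\cdot U\,\cos p\cdot W,\\
\cos p\cdot X'-\cos p\cdot X&=2\sin p\cdot U\,\sin p\cdot W .
\end{align*}
The difference of the two sides of (\ref{ginibre}) is a positive multiple of $\mathbb E[(A'-A)(B'-B)e^{J+J'}]$, where primes denote evaluation at $X'$. Expanding the exponential gives a positive combination of terms $\mathbb E[h(U)h(W)]=(\mathbb E\,h(U))^2\ge0$. This proves (\ref{ginibre}). Choosing $B=e^{K}$ shows that $\langle A\rangle_J$ cannot decrease when $K\in\mathcal C$ is added to $J$.

To compare lattices of different period we need a second inequality. For an integer $n\ge1$ define $J^{(n)}(X)=nJ(X/\sqrt n)$. We claim that for every nonnegative quadratic form $q$,
\begin{equation}
\langle e^{-q}\rangle_{J^{(n)}}\ge\langle e^{-q}\rangle_{J}.
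\label{replica}
\end{equation}
The limit $n\to\infty$ is a Gaussian bound of the Brascamp-Lieb type \cite{BrascampLieb1976}. For finite $n$ we glue replicas together. Take independent copies $X_1,\dots,X_n$ and put $\xi=\sum_iX_i/\sqrt n$ and $\eta_i=X_i-\xi/\sqrt n$. Then $\xi$ has the same law as $X$ and is independent of the $\eta_i$. Weight the joint law by
\[
\exp\Big[\sum_iJ(X_i)-\kappa\sum_i|\eta_i|^2\Big],\qquad\kappa\ge0 .
\]
Raising $\kappa$ multiplies the weight by an element of $\mathcal C$. By (\ref{ginibre}), $\langle\cos p\cdot\xi\rangle$ is nondecreasing in $\kappa$. Expanding at small $p$, we see that $\langle(p\cdot\xi)^2\rangle$ is nonincreasing.

At $\kappa=0$ the copies are independent and centered, so this second moment equals $\langle(p\cdot X)^2\rangle_J$. As $\kappa\to\infty$ the $\eta_i$ concentrate at zero and $\sum_iJ(X_i)$ becomes $J^{(n)}(\xi)$. Thus $\langle q\rangle_{J^{(n)}}\le\langle q\rangle_J$. This holds for every centered Gaussian law, including the one reweighted by $e^{-uq}$ with $0\le u\le1$. In that law $\langle q\rangle_J=-\partial_u\ln\langle e^{-uq}\rangle_J$, where the right side refers to the original law. Integration over $u$ gives (\ref{replica}).

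We now express the energies through such averages. Consider the Bloch state
\[
f_Q(\mathbf r,Z)=e^{-r^2}\sum_{G\in k\mathbb Z}e^{-(Q+G)^2}e^{i(Q+G)Z}.
\]
In momentum space $f_Q$ is strictly positive. The kinetic energy is diagonal there and the off-diagonal part of $H$ is nonpositive, so $e^{-tH}$ preserves positivity. Any state $h$ with $|\hat h|\le C\hat f_Q$ therefore satisfies $\langle h|e^{-tH}|h\rangle\le C^2\langle f_Q|e^{-tH}|f_Q\rangle$. Such states are dense. The spectral measure of $f_Q$ must then reach the bottom of the spectrum, and
\[
\lim_{t\to\infty}t^{-1}\ln\langle f_Q|e^{-tH}|f_Q\rangle=-\mathcal E(Q).
\]

By Poisson summation, $f_Q$ is a Bloch sum of the Gaussian $\Phi=e^{-r^2-Z^2/4}$. The Feynman-Kac formula gives
\begin{gather*}
\langle f_Q|e^{-tH}|f_Q\rangle=N_t\,e^{-2vt}\,\mathbb E\big[e^{J_v+J_g}\,\Theta_Q(Z_t)\big],\\
J_v=v\!\int_0^t\!(\cos kz_1+\cos kz_2)\,d\tau,\quad J_g=g\!\int_0^t\!e^{-r^2/b^2}d\tau,\\
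\Theta_Q(Z)=\sum_Ge^{-(Q+G)^2}\cos[(Q+G)Z].
\end{gather*}
Here $\mathbb E$ averages over Brownian paths weighted by $\Phi$ at time $0$ and by $e^{-r^2}$ at time $t$. This is a centered Gaussian law that does not depend on $v$, $g$, $k$ or $Q$. The normalization $N_t$ decays only as a power of $t$.

The function $\Theta_Q$ and the Riemann sums for $J_v$ and $J_g$ belong to $\mathcal C$. All integrands are bounded, so (\ref{ginibre}) and (\ref{replica}) carry over to the path integrals. Since $\Theta_0$ lies between two positive constants, and $\mathcal E(0)=2e_0$ at $g=0$, we find
\begin{align}
E_B&=\lim_{t\to\infty}t^{-1}\ln\langle e^{J_g}\rangle_{J_v},\label{rate1}\\
\mathcal E(Q)-\mathcal E(0)&=-\lim_{t\to\infty}t^{-1}\ln\langle\Theta_Q\rangle_{J_v+J_g}.\label{rate2}
\end{align}
Because $\Theta_Q$ is bounded, (\ref{rate2}) also shows that $\mathcal E(0)$ is the bottom of the full spectrum.

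The dependence on lattice depth follows directly. For $v'>v$ and $g'>g\ge0$, apply (\ref{ginibre}) with $J=J_v+J_g$, $A=e^{J_{v'-v}}$ and $B=e^{J_{g'-g}}$. By (\ref{rate1}),
\[
E_B(v',g')-E_B(v,g')\ge E_B(v',g)-E_B(v,g).
\]
The right side vanishes at $g=0$, which proves (\ref{mono}). For general $g$ the inequality says that the gain $E_B(s',a)-E_B(s,a)$ is nondecreasing in $1/a$. Thus the contact of the molecule, which is proportional to $\partial E_B/\partial(1/a)$ \cite{Tan2008}, is also nondecreasing in $s$.

In the same way, (\ref{ginibre}) and (\ref{rate2}) show that $\mathcal E(Q)-\mathcal E(0)$ is nonincreasing in both $s$ and $1/a$, for every $Q$. A deeper lattice or a stronger attraction can only flatten the molecular band and raise its effective mass. Comparison with $g=0$ shows that a molecule at any $Q$ is bound at least as strongly, relative to the threshold at that $Q$, as one at $Q=0$.

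To prove the scaling law, we expand the exponential of a Riemann sum for $J_g$. Each term is a positive multiple of some $e^{-q}$, so (\ref{replica}) gives $\langle e^{J_g}\rangle_{J_v^{(n)}}\ge\langle e^{J_g}\rangle_{J_v}$. The functional $J_v^{(n)}$ describes the lattice with parameters $(nv,k/\sqrt n)$. This lattice has the same $\omega$ and the dimensionless depth $n^2s$. By (\ref{rate1}),
\begin{equation}
\left.\frac{E_B}{\hbar\omega}\right|_{n^2s}\ge\left.\frac{E_B}{\hbar\omega}\right|_{s}\qquad\text{at fixed }l_0/a .
\label{ratio}
\end{equation}
Shrinking all lengths by $\sqrt n$ restores the original wavelength and turns (\ref{ratio}) into (\ref{scale}).

For the bounds (\ref{bounds}) we work directly with the contact interaction and set $\omega=1$. Then $k^2=8\delta$, and the lattice potential is
\[
V=\frac{2}{k^2}\Big[1-\cos kZ\,\cos\frac{kz}{2}\Big].
\]
Its harmonic approximation $V_h=Z^2+z^2/4$ has the ground state $\Psi\propto e^{-Z^2}\psi(\mathbf r)$, with energy $1-\epsilon$. Here
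\[
\psi(\mathbf r)=\int_0^\infty e^{(1/2-\epsilon)t}\,p_t(\mathbf r,0)\,dt,
\]
where $p_t$ is the heat kernel of $-\nabla^2+z^2/4$. Its dependence on $z$ is $\exp(-z^2\coth t/4)$. In the state $\Psi$ the coordinate $z$ is therefore distributed as a mixture of centered Gaussians, with variances $2/(\coth t+\coth t')<1$.

The Hellmann-Feynman theorem for the relative energy $\omega(\frac12-\epsilon)$, differentiated in $\omega$ at fixed $a$, gives $\langle z^2\rangle=\mu$. Averaging over the mixture and using Jensen's inequality, we obtain $\mu<1$ and
\begin{equation}
\langle\cos(kz/2)\rangle\ge e^{-\delta\mu},\qquad 3\mu^2\le\langle z^4\rangle\le3\mu .
\label{moments}
\end{equation}
Moreover $\langle Z^2\rangle=1/4$ and $\langle\cos kZ\rangle=e^{-\delta}$. With $\Psi$ as a trial state,
\[
\mathcal E(0)\le1-\epsilon+\langle V-V_h\rangle\le1-\epsilon+\frac{1-e^{-y}-y}{4\delta}.
\]
This is the lower bound in (\ref{bounds}).

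The upper bound follows from (\ref{ratio}) once the deep-lattice limit is controlled. We show that, at fixed $l_0/a$,
\begin{equation}
\frac{E_B}{\hbar\omega}=\epsilon-c\,\delta+O(\delta^2),\qquad c=\frac38-\frac\mu4-\frac{\langle z^4\rangle}{24}.
\label{deep}
\end{equation}
The term $c\,\delta$ is the perturbative shift considered in Ref.~\cite{Orso2005}. We justify the remainder by the localization method of Ref.~\cite{Simon1983}.

At $Q=0$ the coordinate $Z$ lives on the circle $|Z|\le\pi/k$. Choose smooth functions with $\alpha^2+\beta^2=1$, where $\alpha=1$ on $[-1,1]$ and $\alpha=0$ outside $[-2,2]$. With $L=k^{-1/3}$, put
\[
\chi_1=\alpha(\tfrac zL)\alpha(\tfrac ZL),\quad\chi_2=\alpha(\tfrac zL)\beta(\tfrac ZL),\quad\chi_3=\beta(\tfrac zL).
\]
These functions are independent of $z$ near $z=0$, so they preserve the contact boundary condition. The localization formula reads $H=\sum_i\chi_iH\chi_i+O(L^{-2})$.

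On the support of $\chi_1$ we have $V=V_h+O(k^2L^4)$. The harmonic problem has exactly one state below $\Lambda=\min(1,2-\epsilon)$, because the contact interaction is a rank-one perturbation of the relative resolvent. On the support of $\chi_2$ the potential is at least of order $L^2$, while the rest of $H$ is bounded below by $-1/a^2$. On the support of $\chi_3$ the atoms do not interact, and $H\ge2e_0=1-o(1)$. Hence $H\ge\Lambda-o(1)$ up to an operator of rank one. The second min-max level of $H$ therefore stays a finite distance above $1-\epsilon$.

Now use the trial state $\alpha(Z/L)\Psi$, whose cutoff causes errors smaller than any power of $k$. Its energy variance is $O(k^4)$, since $|V-V_h|\le k^2(z_1^4+z_2^4)/24$ and all moments of $z_1$ and $z_2$ are finite. Temple's inequality \cite{ReedSimon} and the variational principle give
\[
\mathcal E(0)=1-\epsilon-\frac\delta3\Big\langle2Z^4+3Z^2z^2+\frac{z^4}{8}\Big\rangle+O(\delta^2).
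\]
Inserting $\langle Z^4\rangle=3/16$ and the Mathieu expansion $2e_0=1-\delta/2+O(\delta^2)$ \cite{DLMF} yields (\ref{deep}).

By (\ref{moments}), $c\ge3(1-\mu)/8>0$. For any $s>0$ and sufficiently large $n$, Eqs.~(\ref{ratio}) and (\ref{deep}) then give
\[
\frac{E_B}{\hbar\omega}\le\epsilon-\frac{c\,\delta}{n}+O(n^{-2})<\epsilon .
\]
This completes the proof of (\ref{bounds}).

It remains to show that (\ref{mono}) is strict. At $Q=0$ the interaction changes the resolvent by a compact operator at finite $b$, and hence also in the norm limit $b\to0$. So $\mathcal E(0)$ is an isolated eigenvalue whenever $E_B>0$. It is simple, because in position space $e^{-tH}$ dominates the strictly positive noninteracting kernel. Thus $E_B$ is analytic in $s$ on the half-line where it is positive. By (\ref{bounds}) it diverges as $s\to\infty$ at fixed $a$, so it is not constant on any interval of this half-line.

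We can now locate the confinement-induced resonance. We use the criterion of Ref.~\cite{Frohlich2011}, namely $k_Fa_{2D}=1$ with $a_{2D}=\hbar/\sqrt{mE_B}$. It is equivalent to $E_B=2E_F$. The binding energy is convex and nondecreasing in $1/a$, as it is in $g$. By (\ref{bounds}) it tends to zero as $1/a\to-\infty$, and by (\ref{mono}) it is at least $\hbar^2/ma^2$ for $a>0$. For each $s$ and $E_F>0$ there is therefore a unique resonance position $1/a_{res}$.

At fixed $E_F$, this position starts at $1/a_{res}=k_F$ for $s=0$ and decreases strictly with $s$. It crosses to the attractive side at exactly one depth, where the continuous, unbounded function $E_B(s,\infty)$ equals $2E_F$. Moreover, (\ref{bounds}) gives
\begin{equation}
l_0/a_{res}>F(2E_F/\hbar\omega).
\end{equation}
The harmonic theory thus always places the resonance too far toward the attractive side.

On the three-dimensional Feshbach resonance, (\ref{scale}) gives $E_B(4s,\infty)\ge2E_B(s,\infty)$. This can be tested without any model of the molecule. Here $\mu=0.512$, and (\ref{moments}) gives $0.18<c<0.22$, consistent with the value $0.198$ of Ref.~\cite{Orso2005}. At the depth $s=83$ used in Ref.~\cite{Frohlich2011}, we have $\delta=0.0549$, and the Mathieu characteristic value gives $e_0=8.853\,E_{rec}$ \cite{DLMF}. To three digits, (\ref{bounds}) becomes
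\begin{equation}
0.231\le E_B/\hbar\omega\le0.244 .
\end{equation}
The values $E_F=h\times9$\,kHz and $\omega=2\pi\times80$\,kHz of that experiment give $2E_F/\hbar\omega=0.225$. This is below the lower bound, so the resonance lies at $a<0$ in the full lattice potential.

The value $0.232(16)$ measured by Sommer {\it et al.} \cite{Sommer2012} is compatible with our upper bound. The proportionality constant $0.31\pm0.02$ of Ref.~\cite{Frohlich2011} exceeds it by about three times the quoted error. No zero-range two-body theory in a sinusoidal lattice of any depth can give such a ratio $E_B/\hbar\omega$. This is consistent with a many-body origin of the excess \cite{Schmidt2012}.

At finite range the arguments go beyond two atoms. Consider any number of bosons or distinguishable atoms with arbitrary masses, attracting each other through Gaussian wells. Let each species move in $s$ times a finite sum of potentials $v(1-\cos\mathbf k\cdot\mathbf r_j)$ with $v\ge0$. This includes two- and three-dimensional lattices and species-dependent depths. Replace $f_Q$ by a centered Gaussian in all coordinates and use positivity in position space. The growth rates of the path integrals are again the ground-state energies, which are the same for bosons and distinguishable atoms.

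For any partition into clusters, put the wells within the clusters into $J$ and those between them into $J_g$. Then (\ref{ginibre}) shows that the energy needed to separate the clusters is nondecreasing in $s$. Next, let $n\to\infty$ in (\ref{replica}) before $t\to\infty$. By dominated convergence the lattice is replaced by its harmonic approximation. The energy needed to separate all the atoms is therefore at most its harmonic value.

A similar statement holds for rf association. Take a noninteracting pair at inverse temperature $\beta_T$ in the lattice and an additional harmonic trap, centered on a lattice minimum. Let the rf pulse transfer it to a channel with a Gaussian well. If $H_0$ and $H$ are the two Hamiltonians, the normalized golden-rule spectrum $I(\nu)$ obeys
\[
\int e^{-\tau\nu}I(\nu)\,d\nu=\frac{\mathrm{Tr}\,e^{-(\beta_T-\tau)H_0}e^{-\tau H}}{\mathrm{Tr}\,e^{-\beta_TH_0}},\quad0<\tau\le\beta_T .
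\]
The right side is $\langle e^{J_g}\rangle_{J_v}$ for closed oscillator paths, which form a centered Gaussian process, with $J_g$ integrated only up to time $\tau$. This Laplace transform is thus nondecreasing in $s$ and bounded by its harmonic value at every temperature. The case $\tau=\beta_T$ controls the interaction part of the second virial coefficient of the Fermi gas.

In conclusion, we have proved that confinement-induced binding grows with lattice depth and that the harmonic formula bounds it sharply from above. This orders the position of the confinement-induced resonance at all depths and confines the resonant binding energy to a window of about five percent at $83\,E_{rec}$. The proofs need positive path weights, so they do not cover a degenerate Fermi sea. They also establish the growth of $E_B/\hbar\omega$ only between depths $s$ and $n^2s$. Whether this ratio increases for every increase of the depth remains open.

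\begin{thebibliography}{99}
\bibitem{Frohlich2011} B. Fr\"ohlich, M. Feld, E. Vogt, M. Koschorreck, W. Zwerger, and M. K\"ohl, Phys. Rev. Lett. {\bf 106}, 105301 (2011); arXiv:1012.0049.
\bibitem{Sommer2012} A. T. Sommer, L. W. Cheuk, M. J. H. Ku, W. S. Bakr, and M. W. Zwierlein, Phys. Rev. Lett. {\bf 108}, 045302 (2012).
\bibitem{Baur2012} S. K. Baur {\it et al.}, Phys. Rev. A {\bf 85}, 061604(R) (2012); arXiv:1204.2704.
\bibitem{Schmidt2012} R. Schmidt, T. Enss, V. Pietil\"a, and E. Demler, Phys. Rev. A {\bf 85}, 021602(R) (2012).
\bibitem{Koschorreck2012} M. Koschorreck {\it et al.}, Nature {\bf 485}, 619 (2012).
\bibitem{Petrov2001} D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A {\bf 64}, 012706 (2001).
\bibitem{Bloch2008} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. {\bf 80}, 885 (2008).
\bibitem{Orso2005} G. Orso, L. P. Pitaevskii, S. Stringari, and M. Wouters, Phys. Rev. Lett. {\bf 95}, 060402 (2005).
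\bibitem{Wouters2006} M. Wouters and G. Orso, Phys. Rev. A {\bf 73}, 012707 (2006).
\bibitem{Albeverio} S. Albeverio, F. Gesztesy, R. H\o egh-Krohn, and H. Holden, {\it Solvable Models in Quantum Mechanics} (Springer, New York, 1988), Sec.~I.1.2.
\bibitem{Ginibre1970} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{FrohlichPark1978} J. Fr\"ohlich and Y. M. Park, Commun. Math. Phys. {\bf 59}, 235 (1978).
\bibitem{Miyao} T. Miyao, {\it Correlation inequalities for Schr\"odinger operators}, arXiv:1608.00648.
\bibitem{BrascampLieb1976} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{Tan2008} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2971 (2008).
\bibitem{Simon1983} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).
\bibitem{ReedSimon} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic, New York, 1978), Theorem XIII.5. If the spectrum below $E_*$ consists of one eigenvalue $E$, and a normalized state has $\langle H\rangle<E_*$, then $E\ge\langle H\rangle-(\langle H^2\rangle-\langle H\rangle^2)/(E_*-\langle H\rangle)$.
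\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Chap.~28, in particular Sec.~28.8. In its notation, $e_0/E_{rec}=a_0(s/4)+s/2$.
\end{thebibliography}

\end{document}
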